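\documentclass[12pt,leqno]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue,urlcolor=magenta]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}

\begin{document}
\title[Uniqueness in the isotropic $L_p$ Minkowski problem]{A short proof of uniqueness in the isotropic $L_p$ Minkowski problem below the affine exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$L_p$ Minkowski problem, uniqueness, supercritical exponent, local Brunn-Minkowski inequality}

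\begin{abstract}
We prove that the unit ball is the only solution of the isotropic $L_p$ Minkowski problem in $\R^n$ when $-n-\frac{2(n-1)}{n+1}\le p<-n$. For $n\ge3$ this range contains $[-n-1,-n)$, and no symmetry is assumed. The proof applies the classical local Brunn-Minkowski inequality to the entries of the Hessian of the squared support function. The remaining steps are integrations by parts and elementary inequalities.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The Minkowski problem seeks a convex body in $\R^n$ with prescribed surface area measure; see \cite{Sch14} for its history. Lutwak \cite{Lut93} placed it in a one-parameter family, the $L_p$ Minkowski problem. For constant data, the support function $h_K$ of the unknown body $K$ has to satisfy
\begin{equation}\label{eq:main}
    h_K^{1-p}\det(\nabla^2h_K+h_KI)=1\quad\text{on }\Sp .
\end{equation}
This is the isotropic $L_p$ Minkowski problem. We consider it in the class $\mathcal K_+^2$ of convex bodies which have the origin as an interior point and a $C^2$ boundary of positive Gauss curvature.

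The unit ball solves \eqref{eq:main} for every $p$, and the question of whether there are other solutions goes back to Firey \cite{Fir74}. There are none for $-n<p<1$, by a series of works that includes Andrews \cite{And99} and was completed by Brendle, Choi and Daskalopoulos \cite{BCD17}. Ivaki and Milman \cite{IM23} found a short proof for $-n<p\le-1$. At the affine exponent $p=-n$, all solutions are ellipsoids \cite{Cal72}.

Less is known for $p<-n$. In the plane, Andrews \cite{And03} showed that uniqueness holds precisely down to $p=-7$. In higher dimensions it fails for $p<-2n-3$, and for $n\ge8$ also slightly above this value; see Liu and Lu \cite{LL26} and the references there. Hu and Ivaki \cite{HI26} obtained uniqueness among unconditional bodies for $-n-1\le p<-n$ and $n\ge3$.

Without symmetry, uniqueness for $p$ slightly below $-n$ has recently received three proofs. Liu and Lu \cite{LL26} use a priori estimates, compactness, the classification at $p=-n$, and a local analysis at the ball. Rajpal \cite{Raj26} uses a $C^0$ estimate, Caffarelli's regularity theory and compactness to obtain a gap in the spectrum of the Hilbert-Brunn-Minkowski operator. Neither argument gives an explicit interval. Wan \cite[Theorem 1.3]{Wan} gives one, with width of order $n^{-2}$, improved to order $n^{-1}$ for origin-centred or origin-symmetric solutions. That proof combines a spectral criterion with Reilly's formula, the dimension-free Poincar\'e bound from the solution of the KLS conjecture, and an estimate for the centroid of the polar body.

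We give a direct proof which needs none of these tools and covers a larger interval.

\begin{thm}\label{thm-interval}
Let $n\ge2$ and
\[
    -n-\frac{2(n-1)}{n+1}\le p<-n .
\]
If $K\in\mathcal K_+^2$ satisfies \eqref{eq:main}, then $K$ is the unit ball.
\end{thm}

\begin{rem}
For $n\ge3$ we have $\frac{2(n-1)}{n+1}\ge1$, while each of the three widths in \cite[Theorem 1.3]{Wan} is less than $1/n$. Hence Theorem~\ref{thm-interval} contains all three assertions of that theorem. It also removes the symmetry assumption from \cite[Corollary 1.3]{HI26}. We do not claim that our width is optimal.
\end{rem}

Write $p=-n-\varepsilon$, and let $H$ be the Euclidean Hessian of $h_K^2/2$. This matrix field is constant exactly when $K$ is an ellipsoid centred at the origin. We show that its variance with respect to the normalized cone-volume measure satisfies
\[
    2(n-1)\Var(H)\le\varepsilon T\le\varepsilon(n+1)\Var(H),
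\]
where $T$ is the explicit integral \eqref{eq:T}. The second inequality is strict unless $h_K$ is constant, and the theorem follows.

The first inequality follows the scheme of Chen and Klartag \cite[Section 3]{CK26} for moment measures, which builds on Klartag \cite{Kla14}; see also Letwin \cite{Let26}. One differentiates a Monge-Amp\`ere equation twice, pairs the result with the Hessian, symmetrizes the third derivatives, and applies a Poincar\'e inequality to each entry of the Hessian. Our Poincar\'e inequality is the local Brunn-Minkowski inequality, which Ivaki and Milman \cite{IM23} applied to the first derivatives of $h_K$. The second inequality is the new step. Like the three earlier proofs, it relies on the isotropy of the cone-volume measure of a solution \cite[Lemma 4.2]{HI24}, which we reprove below.

Our formulas also give a short proof of the spectral criterion \cite[Theorem 1.1]{Wan}. Let $\lambda_2(-L_K)$ be the smallest eigenvalue above $1$ of $-L_K$, where $L_K$ is the Hilbert-Brunn-Minkowski operator recalled in Section~\ref{sec:4}. If $K=-K$, let $\lambda_{2,o}(-L_K)$ be the smallest such eigenvalue with an odd eigenfunction.

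\begin{thm}[Wan]\label{thm-spectral}
Let $n\ge3$ and $p<-n$, and suppose that $K\in\mathcal K_+^2$ satisfies \eqref{eq:main}. If $\lambda_2(-L_K)\ge\frac{-p-1}{n-1}$, or if $K=-K$ and $\lambda_{2,o}(-L_K)\ge\frac{-p-1}{n-1}$, then $K$ is the unit ball.
\end{thm}

Theorem~\ref{thm-spectral} plays no part in the proof of Theorem~\ref{thm-interval}. The lower bounds for $\lambda_2(-L_K)$ in \cite[Theorem 1.2]{Wan} are neither used nor reproved here.

A closed convex hypersurface in $\R^n$ that shrinks homothetically under the flow by the $\alpha$-th power of the Gauss curvature satisfies \eqref{eq:main} with $p=1-1/\alpha$, after a translation and a dilation. Theorem~\ref{thm-interval} thus has the following consequence.

\begin{cor}
If $\frac{n+1}{n^2+4n-1}\le\alpha<\frac1{n+1}$, then spheres are the only smooth closed uniformly convex hypersurfaces in $\R^n$ that shrink homothetically under the $\alpha$-Gauss curvature flow.
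\end{cor}

Section~\ref{sec:2} fixes notation and states the local Brunn-Minkowski inequality. Theorem~\ref{thm-interval} is proved in Section~\ref{sec:3}, and Theorem~\ref{thm-spectral} in Section~\ref{sec:4}.

\section{Preliminaries}\label{sec:2}

\subsection{Convex bodies}$\ $

We write $\nabla$ and $\mu$ for the connection and the Lebesgue measure of $\Sp$, and $\bar\nabla$ for the Euclidean derivative. Subscripts on scalar functions denote Euclidean partial derivatives, and repeated indices are summed from $1$ to $n$. Matrices carry the Hilbert-Schmidt inner product and norm.

Let $K\in\mathcal K_+^2$ and $h=h_K$, so that $h>0$ and $D^2h:=\nabla^2h+hI>0$. A solution of \eqref{eq:main} is a $C^2$ solution of a smooth elliptic equation, and is therefore smooth \cite[Lemma 17.16]{GT01}. We assume from now on that $h$ is smooth. Extend $h$ to $\R^n\setminus\{0\}$ with homogeneity $1$, and set
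\[
    \varphi=\tfrac12h^2,\qquad X=\bar\nabla h,\qquad
    H=\bar\nabla^2\varphi=X\otimes X+h\bar\nabla^2h,\qquad (H^{ij})=H^{-1}.
\]
Both $X$ and $H$ are $0$-homogeneous, and $Hx=\bar\nabla\varphi=hX$. At $x\in\Sp$ we have $X=hx+\nabla h$, and with respect to $\R x\oplus x^\perp$,
\[
    H=\begin{pmatrix} h^2 & h(\nabla h)^t\\ h\nabla h & \nabla h\otimes\nabla h+hD^2h\end{pmatrix}.
\]
The Schur complement of the entry $h^2$ is $hD^2h$. Hence $H>0$, and
\begin{equation}\label{eq:schur}
    \det H=h^{n+1}\det D^2h,\qquad
    \langle H^{-1}\xi,\xi\rangle=h^{-1}\langle(D^2h)^{-1}\xi,\xi\rangle\quad\text{for }\xi\perp x.
\end{equation}
We denote by $\E$ the mean over $\Sp$ with respect to the cone-volume measure
\[
    dV_K=\tfrac1n\,h\det D^2h\,d\mu=\tfrac1n\,h^{-n}\det H\,d\mu .
\]
For a scalar or matrix valued function $f$, we put $\Var(f)=\E|f-\E f|^2$.

\subsection{Integration by parts}$\ $

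If $Z$ is a smooth vector field on $\R^n\setminus\{0\}$, homogeneous of degree $d$, then
\begin{equation}\label{eq:div}
    \int_{\Sp}\Div Z\,d\mu=(n-1+d)\int_{\Sp}\langle Z,x\rangle\,d\mu .
\end{equation}
To see this, apply the divergence theorem on $\{1<|x|<R\}$ and differentiate at $R=1$. For a smooth $0$-homogeneous function $f$, define
\[
    \Delta_Kf=h^2H^{ij}f_{ij}.
\]

\begin{lem}\label{lem-parts}
For all smooth $0$-homogeneous functions $f$ and $g$,
\begin{equation}\label{eq:parts}
    \E\big[h^{-1}X\otimes x\big]=\tfrac1nI,\qquad
    \E[f\Delta_Kg]=-\E\big[h^2H^{ij}f_ig_j\big].
\end{equation}
\end{lem}

\begin{proof}
Fix $j$ and a smooth $1$-homogeneous function $F$. The field $Z^i=h^{-n}(\det H)H^{ij}F$ has degree $1-n$. The cofactor matrix of a Hessian is divergence-free, and $H^{ij}h_i=x_j/h$. So \eqref{eq:div} gives
\[
    \E\big[H^{ij}F_i\big]=n\,\E\big[h^{-2}x_jF\big].
\]
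The choice $F=\varphi_k=hh_k$ yields the first identity. For the second, take $F=h^2fg_j$, sum over $j$, and use $x_jg_j=0$ and $H^{ij}h_ig_j=0$.
\end{proof}

\subsection{Local Brunn-Minkowski inequality}$\ $

The one result we need from convex geometry is the second variation of the Brunn-Minkowski inequality, which goes back to Hilbert. See \cite[Section 52]{BF87}, \cite[Lemma 8]{And97} or \cite{KM22}.

\begin{lem}\label{lem-BM}
For $K\in\mathcal K_+^2$ and $f\in C^2(\Sp)$,
\[
    (n-1)\Var(f)\le\E\big[h\langle(D^2h)^{-1}\nabla f,\nabla f\rangle\big].
\]
\end{lem}

If $f$ is extended with homogeneity $0$, then by \eqref{eq:schur} this reads
\begin{equation}\label{eq:BM}
    (n-1)\Var(f)\le\E\big[h^2H^{ij}f_if_j\big].
\end{equation}

\section{The interval of uniqueness}\label{sec:3}

Throughout this section, $K$ solves \eqref{eq:main} with $p=-n-\varepsilon$ and $\varepsilon>0$. Then $n\,dV_K=h^p\,d\mu$, and by \eqref{eq:schur} and homogeneity,
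\begin{equation}\label{eq:MA}
    \log\det H=\varepsilon\big(\log|x|-\log h\big)\quad\text{on }\R^n\setminus\{0\}.
\end{equation}
We set $a=-p-2=n-2+\varepsilon>0$ and
\begin{equation}\label{eq:T}
    T=\E\big[|H|^2-h^2\tr H+2h^4-2\langle HX,X\rangle\big].
\end{equation}

\subsection{Main lemmas}$\ $

We begin with two consequences of \eqref{eq:div}. The first is the isotropy identity of \cite[Lemma 4.2]{HI24}.

\begin{lem}\label{lem-moments}
We have
\begin{equation}\label{eq:iso}
    \E[x\otimes x]=\tfrac1nI .
\end{equation}
If $S=H$, or if $S$ is a constant symmetric matrix, then
\begin{equation}\label{eq:S}
    \E\big[h^2(\tr S-n\langle Sx,x\rangle)\big]=a\,\E\langle h\nabla h,Sx\rangle .
\end{equation}
\end{lem}

\begin{proof}
Applying \eqref{eq:div} to the fields $Z=h^px_je_k$, of degree $p+1$, we obtain
\[
    I+p\,\E\big[h^{-1}X\otimes x\big]=(n+p)\,\E[x\otimes x].
\]
By \eqref{eq:parts} the left-hand side is $\frac{n+p}{n}I$. Since $n+p\ne0$, this proves \eqref{eq:iso}.

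For both choices of $S$ we have $\Div(Sx)=\tr S$. So \eqref{eq:div} with $Z=h^{p+2}Sx$, of degree $p+3$, gives
\[
    \E\big[h^2\tr S+(p+2)h\langle X,Sx\rangle\big]=(n+p+2)\,\E\big[h^2\langle Sx,x\rangle\big].
\]
Substituting $X=hx+\nabla h$ yields \eqref{eq:S}.
\end{proof}

Next we bound $T$ from below, by the method of \cite[Section 3]{CK26}.

\begin{lem}\label{lem-lower}
We have $2(n-1)\Var(H)\le\varepsilon T$.
\end{lem}

\begin{proof}
Let $Q_{kl}=\tr\big(H^{-1}(\partial_kH)H^{-1}(\partial_lH)\big)$, so that
\[
    (\log\det H)_{kl}=H^{ij}\varphi_{ijkl}-Q_{kl}.
\]
On $\Sp$ we have $\bar\nabla^2\log|x|=I-2x\otimes x$ and $h^2\bar\nabla^2\log h=H-2X\otimes X$. Differentiating \eqref{eq:MA} twice therefore gives, entry by entry,
\[
    \Delta_KH=h^2Q-\varepsilon\big(H-h^2I+2h^2x\otimes x-2X\otimes X\big)\quad\text{on }\Sp.
\]
Take the inner product with $H$ and integrate. By \eqref{eq:parts} and $\langle Hx,x\rangle=h^2$,
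\[
    \varepsilon T=\mathcal D+\E\big[h^2\langle H,Q\rangle\big],\qquad\text{where}\quad
    \mathcal D=\sum_{j,k}\E\big[h^2\langle H^{-1}\bar\nabla\varphi_{jk},\bar\nabla\varphi_{jk}\rangle\big].
\]
At a given point, choose orthonormal coordinates in which $H=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. Since $\varphi_{ijk}$ is symmetric in $j$ and $k$,
\[
    \langle H,Q\rangle=\sum_{i,j,k}\frac{\lambda_k\varphi_{ijk}^2}{\lambda_i\lambda_j}
    =\sum_{i,j,k}\frac{\varphi_{ijk}^2}{2\lambda_i}\Big(\frac{\lambda_k}{\lambda_j}+\frac{\lambda_j}{\lambda_k}\Big)
    \ge\sum_{i,j,k}\frac{\varphi_{ijk}^2}{\lambda_i}
    =\sum_{j,k}\langle H^{-1}\bar\nabla\varphi_{jk},\bar\nabla\varphi_{jk}\rangle .
\]
Thus $\varepsilon T\ge2\mathcal D$. Finally, \eqref{eq:BM} applied to each $\varphi_{jk}$ gives $\mathcal D\ge(n-1)\Var(H)$.
\end{proof}

The upper bound for $T$ needs only Lemma~\ref{lem-moments} and convexity.

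\begin{lem}\label{lem-upper}
If $0<\varepsilon\le2$, then $T\le(n+1)\Var(H)-\frac{2a}{n}\,\E|h\nabla h|^2$.
\end{lem}

\begin{proof}
Put $c=\E h^2$, $M=\E H-cI$ and $N=H-\E H$. On $\Sp$, split into normal and tangential parts:
\[
    (H-cI)x=sx+v,\qquad Mx=tx+w,\qquad v,w\perp x .
\]
Thus $s=h^2-c$ has mean zero, and $v=h\nabla h$. By \eqref{eq:iso}, $|M|^2=n\,\E|Mx|^2$ and $\E[\tr M-nt]=0$. The latter allows us to replace $h^2$ by $s$ on the left of \eqref{eq:S} when $S=M$. Hence
\begin{equation}\label{eq:two}
    |M|^2=n\,\E\big[t^2+|w|^2\big],\qquad n\,\E[st]=-a\,\E\langle v,w\rangle .
\end{equation}

Since $h$ is convex, $\langle HX,X\rangle\ge|X|^4\ge h^4+2|v|^2$. Moreover,
\[
    |H|^2-h^2\tr H=|H-h^2I|^2+h^2(\tr H-nh^2),
\]
and the last term has mean $a\,\E|v|^2$ by \eqref{eq:S} with $S=H$. As $H-h^2I=(N-sI)+M$ and $N-sI$ has mean zero, we obtain
\begin{equation}\label{eq:Tbound}
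    T\le\E|N-sI|^2+|M|^2+(a-4)\,\E|v|^2 .
\end{equation}

Let $N'$ and $I'$ be the blocks of $N$ and $I$ on $x^\perp$. Since $Nx=(s-t)x+(v-w)$,
\begin{align*}
    |N|^2&=(s-t)^2+2|v-w|^2+|N'|^2,\\
    |N-sI|^2&=t^2+2|v-w|^2+|N'-sI'|^2 .
\end{align*}
By the Cauchy-Schwarz inequality,
\[
    |N'-sI'|^2\le\big(|N'|+\sqrt{n-1}\,|s|\big)^2\le(n+1)\big(|N'|^2+s^2\big).
\]
Inserting these formulas and the first identity of \eqref{eq:two} into \eqref{eq:Tbound} gives
\[
    T\le\E\big[(n+1)\big(s^2+t^2+|N'|^2\big)+2|v-w|^2+n|w|^2+(a-4)|v|^2\big].
\]
We subtract this from $(n+1)\Var(H)=(n+1)\E|N|^2$ and use the second identity of \eqref{eq:two}:
\begin{align*}
    (n+1)\Var(H)-T
    &\ge\E\big[-2(n+1)st+2n|v-w|^2-n|w|^2-(a-4)|v|^2\big]\\
    &=\E\big[n|w|^2-2b\langle v,w\rangle+(n+6-\varepsilon)|v|^2\big]\\
    &\ge\Big(n+6-\varepsilon-\frac{b^2}{n}\Big)\E|v|^2,
\end{align*}
where $b=2n-\frac{n+1}{n}a=n+2-\varepsilon-\frac an$. Since $0<a\le n$, we have $0<b<n+2-\varepsilon$. Therefore
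\[
    b^2\le(n+2)(n+2-\varepsilon)=n(n+6-\varepsilon)-2a,
\]
and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-interval}}$\ $

Let $0<\varepsilon\le\frac{2(n-1)}{n+1}$. Lemmas~\ref{lem-lower} and~\ref{lem-upper} give
\[
    \frac{2a\varepsilon}{n}\,\E|h\nabla h|^2\le\big((n+1)\varepsilon-2(n-1)\big)\Var(H)\le0 .
\]
So $h$ is constant. Then \eqref{eq:main} becomes $h^{n-p}=1$, and $K$ is the unit ball. \qed

\section{The spectral criterion}\label{sec:4}

The Hilbert-Brunn-Minkowski operator is
\[
    L_Kf=\frac1{n-1}\tr\big((D^2h)^{-1}D^2(hf)\big)-f .
\]
We use the following facts from \cite{KM22}. The operator $-L_K$ is self-adjoint on $L^2(V_K)$ and has discrete spectrum. Its two lowest eigenvalues are $0$ and $1$, and the eigenfunctions for $1$ are the functions $\langle x,e\rangle/h$ with $e\in\R^n$.

The Hessian of a $1$-homogeneous function annihilates $x$. So \eqref{eq:schur} and the product rule give, for $0$-homogeneous $f$,
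\begin{equation}\label{eq:LK}
    \tr\big((D^2h)^{-1}D^2(hf)\big)=hH^{ij}(hf)_{ij}=\Delta_Kf+(n-1)f .
\end{equation}
In particular, $\Delta_K=(n-1)L_K$.

\begin{proof}[Proof of Theorem~\ref{thm-spectral}]
Write $p=-n-\varepsilon$. Take $f=h_k$ in \eqref{eq:LK}. The middle term is then $hH^{ij}\varphi_{ijk}=h(\log\det H)_k$, so \eqref{eq:MA} gives
\[
    -(\Delta_K+n-1)X=\varepsilon(X-hx)=\varepsilon\nabla h\quad\text{on }\Sp .
\]
Expand $X=\sum_\theta X_\theta$, where the components of $X_\theta$ lie in the eigenspace of $-(\Delta_K+n-1)$ with eigenvalue $\theta$. If $K=-K$, then $X$ is odd, and so is each $X_\theta$. Under either hypothesis, only $\theta=1-n$, $\theta=0$ and $\theta\ge\varepsilon$ can occur. Now
\[
    \varepsilon\nabla h=\sum_\theta\theta X_\theta
    \qquad\text{and}\qquad
    \varepsilon hx=\sum_\theta(\varepsilon-\theta)X_\theta
\]
are pointwise orthogonal, whence $\sum_\theta\theta(\varepsilon-\theta)\E|X_\theta|^2=0$. No term of this sum is positive, so $X_\theta=0$ unless $\theta\in\{0,\varepsilon\}$. It follows that $hx=X_0=Px/h$ for a constant matrix $P$. Thus $Px=h^2x$ for all $x\in\Sp$, which makes $P$ scalar and $h$ constant. By \eqref{eq:main}, $h=1$.
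\end{proof}

\end{document}
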